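\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Determinantal representations of every plane curve]{Every plane curve has the determinantal representations of a general one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For every prescription of the degrees of the entries, we determine which ternary forms are determinants of homogeneous matrices. In particular, a
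  type of representation that exists for a general form exists for every form. It follows that every complex ternary form of degree $2e$ is a sum
  of four squares of forms of degree $e$, and that every integral double plane, however singular, carries an Ulrich sheaf of rank two.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field, let $S = \K[x,y,z]$, and let $S_d$ be the space of forms of degree $d$, with $S_d = 0$ for $d < 0$. A
\emph{type} is a pair $(a,b)$ of integer sequences of the same length $n \geq 1$. Its \emph{degree} is $d = \sum b_j - \sum a_i$. Put
\begin{align*}
  \Mat(a,b) &= \{ (m_{ij})_{1 \leq i,j \leq n} \mid m_{ij} \in S_{b_j - a_i} \}, \\
  D(a,b) &= \{ \det M \mid M \in \Mat(a,b) \} \subseteq S_d.
\end{align*}
The elements of $\Mat(a,b)$ are the maps of vector bundles $\bigoplus \mathcal{O}(-b_j) \to \bigoplus \mathcal{O}(-a_i)$ on $\PP^2$. The set
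$D(a,b)$ is stable under multiplication by scalars, and it does not depend on the order of the terms of $a$ and $b$.

The problem we solve is to describe $D(a,b)$. When all entries are linear the answer is classical: every form occurs, see \cite{dixon},
\cite{dickson} and \cite{beauville}. The case of $2 \times 2$ matrices with entries of degree $e$ belongs to the Waring problem for polynomial
rings, because over $\mathbb{C}$ such determinants are exactly the sums of four squares of forms of degree $e$. Fr\"oberg, Ottaviani and Shapiro
\cite{fos} proved that a \emph{general} complex ternary form of degree $2e$ is such a sum. The problem of finding the number of summands needed for
\emph{every} form is discussed in \cite{flos} and \cite{lors}. Here the general bound of Blekherman and Teitler \cite{bt} gives eight squares.

Some types force the determinant to factor.

\begin{construction}\label{construction:blocks}
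  Order the sequences so that $a_1 \leq \dots \leq a_n$ and $b_1 \leq \dots \leq b_n$. If $b_i < a_i$ for some $i$, then the first $i$ columns of a
  matrix of type $(a,b)$ vanish outside the first $i-1$ rows, so $D(a,b) = \{0\}$. Assume that $a_i \leq b_i$ for all $i$. Cut the list
  $1,\dots,n$ between $i$ and $i+1$ whenever $b_i < a_{i+1}$, and call the resulting intervals $B_1,\dots,B_s$ the \emph{blocks} of the type. Every
  matrix of type $(a,b)$ is block upper triangular, and the determinant of its $k$-th diagonal block lies in $S_{d_k}$, where
  \begin{equation*}
    d_k = \sum_{i \in B_k} (b_i - a_i).
  \end{equation*}
\end{construction}

Chiantini and Migliore showed that for a general form there is no further obstruction. The case $n=2$ was treated earlier by Carlini, Chiantini and
Geramita \cite{ccg}.

\begin{proposition}[\cite{cm}]\label{proposition:general}
  Let $\K = \mathbb{C}$, and let $(a,b)$ be an ordered type of degree $d > 0$. Then $D(a,b)$ is dense in $S_d$ if and only if $a_i \leq b_i$ for
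  all $i$ and exactly one of $d_1,\dots,d_s$ is positive.
\end{proposition}

This does not decide whether a given form is a determinant. With one more variable, density does not imply that every form occurs.

\begin{example}[\cite{bl}]\label{example:cubic}
  A general complex cubic form in four variables is the determinant of a $3 \times 3$ matrix of linear forms. The equation of the cubic surface
  with an $E_6$ singularity is not.
\end{example}

The closest results we know that go beyond general plane curves assume smoothness. Larson and Vemulapalli \cite{lv} study the splitting types of line
bundles on smooth plane curves under projection to a line. Mohan Kumar, Narayanan and Parameswaran \cite{knp} prove that every smooth double plane
carries an Ulrich bundle of rank two; for general double planes see Sebastian and Tripathi \cite{st}. Our result applies to all types and all
curves, including singular, reducible and non-reduced ones, in any characteristic.

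\begin{theorem}\label{theorem:main}
  Let $(a,b)$ be an ordered type with $a_i \leq b_i$ for all $i$, and let $d_1,\dots,d_s$ be as in Construction \ref{construction:blocks}. Then
  \begin{equation*}
    D(a,b) = \{ f_1 \cdots f_s \mid f_k \in S_{d_k} \}.
  \end{equation*}
  Consequently, for every type the image of $\det \colon \Mat(a,b) \to S_d$ is Zariski closed, and this map is surjective whenever it is dominant.
\end{theorem}

The proof is in Section \ref{section:proof}. It does not use Proposition \ref{proposition:general}. Matrices of size two already give the following
consequences.

\begin{corollary}\label{corollary:two}
  Let $e \geq 1$.
  \begin{enumerate}[\upshape (i)]
    \item Suppose $\operatorname{char} \K \neq 2$. Every $f \in S_{2e}$ is a sum of four squares of elements of $S_e$. For $e \geq 3$, four is the
      least number with this property.
    \item For $f \in S_{2e}$, let $\pi \colon X \to \PP^2$ be the double cover $w^2 = f$. There is a coherent sheaf $\mathcal{E}$ on $X$ with
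      $\pi_* \mathcal{E} \cong \mathcal{O}_{\PP^2}^{\oplus 4}$. When $X$ is integral, $\mathcal{E}$ is thus an Ulrich sheaf of rank two for
      $\pi^*\mathcal{O}(1)$.
    \item Every integral plane curve of degree $d$ contains a zero-dimensional complete intersection of two curves of degrees $i$ and $j$, for all
      $1 \leq i,j < d$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The type $((0,0),(e,e))$ has one block. So every $f \in S_{2e}$ can be written as $f = \det M = pq - uv$, where $M$ is a $2 \times 2$ matrix with
  entries $p,q,u,v \in S_e$. If $\operatorname{char} \K \neq 2$, then
  \begin{equation*}
    4f = (p+q)^2 - (p-q)^2 + (u-v)^2 - (u+v)^2,
  \end{equation*}
  and the scalars can be absorbed into the squares. The group $O_3$ acts freely on linearly independent triples in $S_e$ and preserves the sum of
  their squares. Hence the sums of three squares form a set of dimension at most $3\binom{e+2}{2} - 3$. Its codimension in $S_{2e}$ is at least
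  $(e-1)(e-2)/2$, which is positive for $e \geq 3$. This proves (i).

  For (ii), the matrix
  \begin{equation*}
    A = \begin{pmatrix} 0 & M \\ \adj M & 0 \end{pmatrix}
  \end{equation*}
  has entries in $S_e$ and satisfies $A^2 = f \cdot \mathrm{Id}$. Letting $w$ act by $A$ makes $\mathcal{O}_{\PP^2}^{\oplus 4}$ a module over
  $\pi_*\mathcal{O}_X$, which is the required sheaf.

  For (iii), let $f$ be the equation of the curve. The type $((0,i+j-d),(i,j))$ has entries of positive degrees $i$, $j$, $d-j$, $d-i$, so it has
  one block. Hence $f = pq - uv$ with $p \in S_i$ and $u \in S_j$. Since $f$ is irreducible, $p$ and $u$ are nonzero and coprime.
\end{proof}

Section \ref{section:analogues} contains a version over the real numbers and two questions that we leave open.

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

To a type $(a,b)$ we attach the Laurent polynomial
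\begin{equation*}
  h_{a,b}(t) = \frac{\sum_i t^{a_i} - \sum_j t^{b_j}}{1-t}.
\end{equation*}
Its value at $1$ is the degree of the type, and its coefficient of $t^k$ is $\#\{i \mid a_i \leq k\} - \#\{j \mid b_j \leq k\}$. For an ordered
type, all coefficients are therefore nonnegative exactly when $a_i \leq b_i$ for all $i$. Whenever these inequalities hold, we have
\begin{equation}\label{equation:intervals}
  h_{a,b}(t) = \sum_{i=1}^n \ \sum_{a_i \leq k < b_i} t^k.
\end{equation}
We call a nonzero Laurent polynomial \emph{connected} if its coefficients are nonnegative integers and the exponents that occur in it are
consecutive.

Let $h$ be connected. Up to order, there is a unique type $(a,b)$ such that $h_{a,b} = h$ and no integer occurs in both $a$ and $b$. It is read off
from the positive and negative coefficients of $(1-t)h$. We call it the \emph{minimal type} of $h$, and write $D(h)$ for its set of determinants.
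Any other type with polynomial $h$ arises by appending the same integers to $a$ and to $b$. Taking the direct sum with an identity matrix gives
\begin{equation}\label{equation:padding}
  D(h) \subseteq D(a,b) \quad \text{whenever } h_{a,b} = h.
\end{equation}

We will show that $D(h) = S_{h(1)}$. For a reduced curve, a finite set of points on it provides a matrix whose type may be larger than the minimal
one. We then deform this matrix, keeping its determinant fixed, until the extra rows and columns split off. Reducible forms are handled by
multiplying matrices.

For a finite set $Z \subseteq \PP^2$, let $I(Z) \subseteq S$ be its homogeneous ideal, so that $I(\emptyset) = S$. Forms are evaluated at fixed
representatives in $\K^3$ of the points.

\begin{proposition}\label{proposition:points}
  Let $0 = \lambda_0 < \lambda_1 < \dots < \lambda_r$ be integers. For $1 \leq j \leq r$, let $\Gamma_j$ be a set of $\lambda_j$ points on a line
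  $L_j = \{\ell_j = 0\}$. Put $Z_0 = \emptyset$ and $Z_j = \Gamma_1 \cup \dots \cup \Gamma_j$, and assume that $L_j \cap Z_{j-1} = \emptyset$ for
  all $j$. Then for $1 \leq j \leq r$ the following hold.
  \begin{enumerate}[\upshape (i)]
    \item For $k \geq \lambda_j - 1$, the evaluation maps $I(Z_{j-1})_k \to \K^{\Gamma_j}$ and $S_k \to \K^{Z_j}$ are surjective.
    \item There is a form $g_j \in I(Z_{j-1})_{\lambda_j}$ such that $I(Z_j) = \ell_j I(Z_{j-1}) + (g_j)$.
  \end{enumerate}
\end{proposition}

\begin{remark}
  This proposition is standard. Such configurations were used by Geramita, Maroscia and Roberts \cite{gmr} to realize Hilbert functions, and (ii) is
  a basic double link in the sense of Lazarsfeld and Rao \cite{lr}. We give the short argument.
\end{remark}

\begin{proof}[Proof of Proposition \ref{proposition:points}]
  We use induction on $j$. First we claim that
  \begin{equation}\label{equation:restriction}
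    I(Z_{j-1})_k \to (S/\ell_j)_k \quad \text{is surjective for } k \geq \lambda_{j-1}.
  \end{equation}
  This is clear for $j=1$. Let $j > 1$ and $p \in S_k$. The form $\ell_j$ has no zero on $Z_{j-1}$, so (i) for $j-1$ gives $p' \in S_{k-1}$ such that
  $p = \ell_j p'$ on $Z_{j-1}$. Then $p - \ell_j p'$ lies in $I(Z_{j-1})$ and has the same restriction to $L_j$ as $p$. The claim follows.

  Binary forms of degree $k \geq \lambda_j - 1$ take arbitrary values at $\lambda_j$ distinct points. As $\lambda_j - 1 \geq \lambda_{j-1}$, the
  first map in (i) is surjective by \eqref{equation:restriction}. Together with the surjectivity of $S_k \to \K^{Z_{j-1}}$, this shows that the
  second map is surjective too.

  By \eqref{equation:restriction} we can choose $g_j \in I(Z_{j-1})_{\lambda_j}$ whose restriction to $L_j$ is the equation of $\Gamma_j$. Clearly
  $\ell_j I(Z_{j-1}) + (g_j) \subseteq I(Z_j)$. Conversely, let $p \in I(Z_j)$ be a form. Its restriction to $L_j$ is divisible by that of $g_j$, so
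  $p = g_j q + \ell_j p'$ for some forms $q,p'$. Then $\ell_j p'$ vanishes on $Z_{j-1}$, and hence so does $p'$.
\end{proof}

For $M \in \Mat(a,b)$, let $M(0)$ be the scalar matrix obtained by setting $x=y=z=0$. It consists of the entries of $M$ in the positions where
$a_i = b_j$, and of zeros elsewhere. Let $\Mat_+(a,b)$ be the subspace defined by $M(0) = 0$.

\begin{proposition}\label{proposition:hessenberg}
  Let $h$ be connected, let $d = h(1)$, and let $f \in S_d$ be squarefree. There are a type $(a,b)$ with $h_{a,b} = h$ and a matrix
  $M \in \Mat_+(a,b)$ such that $\det M = f$ and the differential of $\det$ at $M$ maps $\Mat_+(a,b)$ onto $S_d$.
\end{proposition}

\begin{proof}
  \emph{The type.} Adding the same integer to all terms of $a$ and $b$ leaves $\Mat(a,b)$ unchanged and multiplies $h_{a,b}$ by a power of $t$. We
  may therefore assume that the exponents occurring in $h$ are $r, r+1, \dots, d-1$, for some $0 \leq r < d$. Since $h(1) = d$, we can write
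  \begin{equation*}
    h = \frac{t^r - t^d}{1-t} + \sum_{i=1}^r t^{m_i}, \qquad r \leq m_1 \leq \dots \leq m_r \leq d-1.
  \end{equation*}
  We number the rows by $0,\dots,r$ and the columns by $1,\dots,r+1$, and set
  \begin{equation*}
    (a_0,\dots,a_r) = (r,m_1,\dots,m_r), \qquad (b_1,\dots,b_{r+1}) = (m_1+1,\dots,m_r+1,d).
  \end{equation*}
  Then $h_{a,b} = h$. Put $\lambda_i = a_i - r + i$ for $0 \leq i \leq r$, and $\lambda_{r+1} = d$. We have
  \begin{equation*}
    0 = \lambda_0 < \lambda_1 < \dots < \lambda_r < \lambda_{r+1} = d.
  \end{equation*}

  \emph{The matrix.} The curve $C = \{f=0\}$ is reduced, so a general line meets it in $d$ distinct points. Choose such lines
  $L_j = \{\ell_j = 0\}$ for $1 \leq j \leq r$, with no point of $C$ lying on two of them. Choose any subsets $\Gamma_j \subseteq C \cap L_j$ of
  size $\lambda_j$. Proposition \ref{proposition:points} applies and gives forms $g_1,\dots,g_r$. Set $g_0 = 1$ and $g_{r+1} = f$. Then
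  $g_j \in I(Z_{j-1})_{\lambda_j}$ for all $1 \leq j \leq r+1$; for $j = r+1$ this holds because $Z_r \subseteq C$.

  By Proposition \ref{proposition:points}(ii), the ideal $I(Z_{j-1})$ is generated by the forms
  \begin{equation*}
    P_{ij} = g_i \, \ell_{i+1} \cdots \ell_{j-1}, \qquad 0 \leq i < j,
  \end{equation*}
  where an empty product is $1$. Hence we can write
  \begin{equation}\label{equation:recursion}
    g_j = \sum_{i=0}^{j-1} u_{ij} P_{ij}
  \end{equation}
  with forms $u_{ij}$ of degree
  \begin{equation*}
    \lambda_j - (\lambda_i + j - 1 - i) = b_j - a_i \geq 1.
  \end{equation*}
  Also $b_j - a_j = 1$ for $1 \leq j \leq r$. Therefore
  \begin{equation*}
    M = \begin{pmatrix}
      u_{01} & u_{02} & \cdots & u_{0r} & u_{0,r+1} \\
      -\ell_1 & u_{12} & \cdots & u_{1r} & u_{1,r+1} \\
      0 & -\ell_2 & \cdots & u_{2r} & u_{2,r+1} \\
      \vdots & & \ddots & \vdots & \vdots \\
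      0 & 0 & \cdots & -\ell_r & u_{r,r+1}
    \end{pmatrix}
  \end{equation*}
  lies in $\Mat_+(a,b)$. Expanding along the last column, we see that the upper left $j \times j$ minors of $M$ satisfy the same recursion
  \eqref{equation:recursion} as the $g_j$. So they are equal to the $g_j$, and in particular $\det M = f$.

  \emph{The differential.} For $1 \leq j \leq r$, let $q_j$ be the minor of $M$ in rows $j,\dots,r$ and columns $j+1,\dots,r+1$. Put $q_{r+1} = 1$.
  For $j \leq r$ the matrix $M$ is block triangular modulo $\ell_j$, so
  \begin{equation*}
    f \equiv g_j q_j \pmod{\ell_j}.
  \end{equation*}
  The restriction of $f$ to $L_j$ has simple zeros, and $g_j$ vanishes on $\Gamma_j$. It follows that $q_j$ has no zero on $\Gamma_j$.

  Let $T \subseteq S_d$ be the image of $\Mat_+(a,b)$ under the differential at $M$. Fix $1 \leq j \leq r+1$, and vary only the entries
  $u_{0j},\dots,u_{j-1,j}$, in the directions $v_i \in S_{b_j - a_i}$. The derivative of the determinant is the determinant of the matrix obtained
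  from $M$ by replacing column $j$ with $(v_0,\dots,v_{j-1},0,\dots,0)^{\mathsf T}$. This matrix is block triangular, and its determinant is
  $\bigl(\sum_i v_i P_{ij}\bigr) q_j$. Consequently
  \begin{equation}\label{equation:tangent}
    q_j \cdot I(Z_{j-1})_{\lambda_j} \subseteq T \qquad \text{for } 1 \leq j \leq r+1.
  \end{equation}

  Let $1 \leq j \leq r$ and $p \in I(Z_{j-1})_d$. Since $q_j$ has no zero on $\Gamma_j$, Proposition \ref{proposition:points}(i) gives
  $w \in I(Z_{j-1})_{\lambda_j}$ such that $p = q_j w$ on $\Gamma_j$. Then $p - q_j w$ vanishes on $Z_j$. By \eqref{equation:tangent}, this proves
  $I(Z_{j-1})_d \subseteq T + I(Z_j)_d$. Combining these inclusions we get
  \begin{equation*}
    S_d = I(Z_0)_d \subseteq T + I(Z_r)_d = T,
  \end{equation*}
  where the last equality is \eqref{equation:tangent} for $j = r+1$.
\end{proof}

Only entries of positive degree were needed to make the differential surjective. This leaves us free to move the constant entries.

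\begin{proposition}\label{proposition:squarefree}
  If $h$ is connected, then $D(h)$ contains every squarefree form of degree $h(1)$.
\end{proposition}

\begin{proof}
  Let $f$ be such a form, and take $(a,b)$ and $M$ from Proposition \ref{proposition:hessenberg}. Write $\Mat(a,b) = V_0 \oplus \Mat_+(a,b)$, where
  $V_0$ is the space of matrices of type $(a,b)$ with constant entries. The morphism
  \begin{equation*}
    \Phi \colon \Mat(a,b) \to V_0 \times S_d, \qquad M' \mapsto (M'(0), \det M'),
  \end{equation*}
  has surjective differential at $M$. Its source and target are affine spaces, so it is smooth, and hence open, on a neighbourhood of $M$. Its image
  thus contains a Zariski neighbourhood of $(0,f)$. In other words, for every $N$ in a nonempty open subset of $V_0$ there is $M' \in \Mat(a,b)$
  with $M'(0) = N$ and $\det M' = f$.

  An element $N \in V_0$ is an arbitrary collection of rectangular scalar matrices $N_k$, where $N_k$ occupies the rows with $a_i = k$ and the
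  columns with $b_j = k$. We can therefore choose $M'$ so that every $N_k$ has maximal rank.

  Suppose that $k$ occurs in both $a$ and $b$. Then $N_k$ has a nonzero entry. Use it as a pivot to clear its row and column in $M'$, and then
  delete this row and column. These operations respect the degrees. They remove one copy of $k$ from $a$ and from $b$, and multiply the determinant
  by a nonzero scalar. Setting $x=y=z=0$, we see that they replace $N_k$ by its Schur complement, which again has maximal rank, and do not change
  the other $N_l$. We repeat this until $a$ and $b$ have no common term. The resulting matrix has the minimal type of $h$, and after rescaling one
  row its determinant is $f$.
\end{proof}

\begin{proposition}\label{proposition:all}
  If $h$ is connected, then $D(h) = S_{h(1)}$.
\end{proposition}

\begin{proof}
  We use induction on $d = h(1)$. The zero form lies in $D(h)$, and irreducible forms do by Proposition \ref{proposition:squarefree}. It remains to
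  treat $f = f'f''$, where $f'$ has degree $e$ and $0 < e < d$. The two factors need not be coprime.

  Write $h = \sum_l h_l t^l$, and let $(a,b)$ be its ordered minimal type, so that $a_i \leq b_i$ for all $i$. Choose $k$ with $h_k > 0$ such that
  \begin{equation*}
    \theta = e - \sum_{l<k} h_l \quad \text{satisfies} \quad 0 \leq \theta \leq h_k.
  \end{equation*}
  Let $c_i$ be the integer in $[a_i,b_i]$ nearest to $k$. By \eqref{equation:intervals}, exactly $h_k$ indices satisfy $a_i \leq k < b_i$. For
  $\theta$ of them, change $c_i$ from $k$ to $k+1$. We still have $a_i \leq c_i \leq b_i$, and \eqref{equation:intervals} gives
  \begin{equation*}
    h_{a,c} = \sum_{l<k} h_l t^l + \theta t^k, \qquad h_{c,b} = (h_k - \theta) t^k + \sum_{l>k} h_l t^l.
  \end{equation*}
  Both polynomials are connected, and their values at $1$ are $e$ and $d-e$. By induction and \eqref{equation:padding}, there are
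  $M' \in \Mat(a,c)$ and $M'' \in \Mat(c,b)$ with determinants $f'$ and $f''$. The product $M'M''$ has type $(a,b)$ and determinant $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  The inclusion $\subseteq$ was explained in Construction \ref{construction:blocks}. For the other inclusion we use block diagonal matrices, so it is
  enough to prove that $D(a,b) = S_d$ for a type with one block.

  If $d = 0$, then $a_i = b_i$ for all $i$, and diagonal matrices suffice. Let $d > 0$. Given $a_1 \leq k < b_n$, take the largest $i$ with
  $a_i \leq k$. Either $i = n$, or $k < a_{i+1} \leq b_i$ because there is only one block. In both cases $a_i \leq k < b_i$. By
  \eqref{equation:intervals}, the exponents occurring in $h_{a,b}$ are therefore exactly $a_1,\dots,b_n-1$. So $h_{a,b}$ is connected, and
  Proposition \ref{proposition:all} together with \eqref{equation:padding} gives $D(a,b) = S_d$.

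  Finally, the set of products $f_1 \cdots f_s$ is the cone over the image of the multiplication morphism
  $\PP S_{d_1} \times \dots \times \PP S_{d_s} \to \PP S_d$, so it is closed. For the remaining types $D(a,b) = \{0\}$, which is closed as well.
\end{proof}

\section{Real and higher-dimensional analogues}\label{section:analogues}

Over the real numbers some hypothesis on $f$ is necessary. The form $x^2+y^2+z^2$ is not the determinant of a $2 \times 2$ matrix of real linear
forms, since the two entries of a row would have a common zero in $\PP^2(\mathbb{R})$. The proof above does give the following.

\begin{proposition}\label{proposition:real}
  Let $(a,b)$ be a type of degree $d$ such that $h_{a,b}$ is connected. Let $f \in \mathbb{R}[x,y,z]_d$ be a nonzero form, each of whose irreducible
  real factors takes both signs on $\mathbb{R}^3$. Then $f$ is the determinant of a real matrix of type $(a,b)$.
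\end{proposition}

\begin{proof}
  By \eqref{equation:padding} and the induction in Proposition \ref{proposition:all}, both of which work over $\mathbb{R}$, it suffices to prove
  Proposition \ref{proposition:squarefree} with real matrices when $f$ is irreducible over $\mathbb{R}$ and takes both signs. Such a form is
  squarefree over $\mathbb{C}$.

  The real lines containing a real zero of $f$ include a nonempty Euclidean open set of lines, which is Zariski dense. So in Proposition
  \ref{proposition:hessenberg} we can take each $L_j$ to be real and to contain a real point of $C$. The set $C \cap L_j$ then has
  conjugation-invariant subsets of every size from $0$ to $d$, and we choose $\Gamma_j$ among them. Starting from real equations of the $\Gamma_j$
  and taking real parts, we can choose the $g_j$ and the $u_{ij}$ to be real.

  The differential of $\Phi$ at $M$ is now a real linear map with surjective complexification, so it is surjective. By the implicit function
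  theorem, the image of the real matrices under $\Phi$ contains a Euclidean neighbourhood of $(0,f)$. This neighbourhood contains a point $(N,f)$
  with all $N_k$ of maximal rank, and the cancellation proceeds over $\mathbb{R}$ as before.
\end{proof}

For a definite form, the real lines contain no conjugation-invariant subset of $C$ of odd size, and the argument breaks down.

\begin{question}
  For which types $(a,b)$ is every real ternary form of the corresponding degree the determinant of a real matrix of type $(a,b)$?
\end{question}

Example \ref{example:cubic} shows that the last assertion of Theorem \ref{theorem:main} fails for surfaces in $\PP^3$.

\begin{question}
  For which types is the set of determinants of matrices of forms in four variables Zariski closed?
\end{question}

\end{document}
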